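# The Gravitational Self-Force Directly in the Regge–Wheeler Gauge, for Arbitrary Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perturbations of a Schwarzschild black hole are simplest in the Regge–Wheeler (RW) gauge, but there the field of an orbiting mass is singular on a whole sphere. Existing self-force schemes either solve further wave equations to reach the Lorenz gauge, or have been worked out in the RW gauge only for radial and circular orbits. We show that, for every timelike geodesic, the RW tensor-harmonic modes can be inserted directly into the mode-sum formula, with the standard closed-form parameters and no correction term. No gauge vector has to be computed. More generally, a finite-part mode sum returns every derivative of the regular field on the worldline, all in one smooth gauge. This last result extends to Kerr at each order in the spin.

–*Motivation.* A space-based detector will follow an extreme-mass-ratio inspiral (EMRI) through some $10^5$ wave cycles. Keeping a template in phase for that long requires the gravitational self-force (GSF) over a large family of orbits, so the number of field equations solved per orbit matters. Around a non-rotating hole, the radiative field is fixed by two master functions per harmonic. We ask whether these two functions also suffice for the local force.

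–*EMRI modelling.* The first-order GSF was derived in the Lorenz gauge [1]. It is the force exerted by the smooth field that remains when the Detweiler–Whiting singular field is removed [2], and it is usually evaluated by mode-sum regularization [3,4]. The RW gauge [5] offers decoupled master equations and an explicit metric reconstruction [6]. However, its relation to the Lorenz gauge is irregular at the particle [7], except for radial motion [8].

One response is to return to the Lorenz gauge. Canizares and Sopuerta [9] proposed to do this by solving four more wave equations per harmonic, and left open whether the GSF can be computed in the RW gauge itself. Other transformations are given in [10]. The Lorenz-gauge approach now reaches generic bound Kerr orbits, again by means of additional fields [11].

The other response is to regularize in the irregular gauge. Pound, Merlin and Barack showed how to do so in radiation gauges by averaging the two sides of the particle [12]. The closest work to ours is that of Thompson, Wardell and Whiting [13]. Building on [14,15], they transformed the singular field to the RW gauge mode by mode and obtained the GSF for circular orbits. Calculations of spin precession in the RW gauge subtract the large-$\ell$ behaviour of the modes instead [16]. We know of no proof of that rule for arbitrary orbits and numbers of derivatives.

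In this letter we answer the question of [9]. We prove (I) that the RW modes determine all derivatives of the regular field on any geodesic, (II) an explicit mode-sum formula for the GSF, and (III) the extension of (I) to every order in the Kerr spin.

–*Metric perturbations in Schwarzschild.* The background is $g=-f\,dt^2+dr^2/f+r^2\Omega_{AB}d\theta^Ad\theta^B$, with $f=1-2M/r$. Indices $a,b$ refer to $(t,r)$, and $D_A$ is the derivative on the unit sphere. A mass $m_*$ follows a timelike geodesic $\gamma$ in $r>2M$, with position $z(\tau)$, velocity $u$ and radius $r_p(t)$. We set

$$E=-u_t,\quad J^2=\Omega^{AB}u_Au_B,\quad U=1+\frac{J^2}{r^2},\quad w=1-\frac1U,\quad \Delta=r-r_p(t),$$

and call the surface $\Delta=0$ the *shell*.

The retarded Lorenz-gauge perturbation $h$, which we need only in the proofs, obeys

$$\Box h_{\mu\nu}+2R^\alpha{}_\mu{}^\beta{}_\nu h_{\alpha\beta}=-\frac{8\pi m_*f}{Er^2}(g_{\mu\nu}+2u_\mu u_\nu)\,\delta(\Delta)\,\delta^2(\theta-\theta_p).\tag{1}$$

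We make the standard assumption [2] that $h$ is smooth off $\gamma$, and that near $\gamma$ it is the singular field $h^S$ plus a smooth vacuum field $h^R$. The Lorenz-gauge GSF is $F[h^R]$, where

$$F_\mu[q]=-\frac{m_*}{2}(\delta_\mu^\nu+u_\mu u^\nu)(2\nabla_\beta q_{\nu\alpha}-\nabla_\nu q_{\alpha\beta})u^\alpha u^\beta .\tag{2}$$

For a pure gauge field, $F[\mathcal L_\xi g]=-m_*\mathcal J\xi$ [7], with

$$(\mathcal J\xi)^\mu=(\delta^\mu_\nu+u^\mu u_\nu)\left(\frac{D^2\xi^\nu}{d\tau^2}+R^\nu{}_{\alpha\lambda\beta}u^\alpha\xi^\lambda u^\beta\right).\tag{3}$$

Only the values of $\xi$ on $\gamma$ enter this expression.

We need the form of $h^S$. It is the integral along $\gamma$ of a symmetric kernel $\mathcal U\delta(\sigma)+\mathcal V\Theta(\sigma)$ contracted with $m_*uu$, where $\sigma$ is Synge's function and $\mathcal U,\mathcal V$ are smooth [2]. We multiply the kernel by a symmetric, rotation-invariant cutoff equal to one near coincidence. Then $h^R=h-h^S$ is defined and smooth everywhere, and is unchanged near $\gamma$.

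At a fixed field point, $\sigma$ has a nondegenerate maximum $\rho^2/2$ along $\gamma$. By the Morse lemma, $\sigma=(\rho^2-v^2)/2$ for a smooth parameter $v$ on the curve. The $\delta$ term samples $v=\pm\rho$ with weight $1/\rho$, and the $\Theta$ term integrates over $|v|<\rho$. Hence $\rho h^S$ is smooth and even in $\rho$, and so smooth in $\rho^2$ [17]. Therefore

$$h^S=\frac H\rho,\qquad H_{\mu\nu}\big|_\gamma=2m_*(g_{\mu\nu}+2u_\mu u_\nu),\qquad \rho^2=(g_{\mu\nu}+u_\mu u_\nu)\delta x^\mu\delta x^\nu+O(\delta x^3),\tag{4}$$

with $H$ and $\rho^2$ smooth and $H$ supported near $\gamma$. The argument holds for accelerated curves too, smoothly in any parameters.

For a tensor $T$, let $T^\ell=\Pi_\ell T$ be the sum of its tensor-harmonic modes of degree $\ell$, over all azimuthal numbers and both parities. The projector $\Pi_\ell$ commutes with $\nabla$. We write $L=\ell+\frac12$ and $\Lambda=\ell(\ell+1)=L^2-\frac14$.

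The RW conditions are $\tilde h_{AB}=0=D^Ah_{aA}$, where a tilde denotes the trace-free part on the sphere. For $\ell\ge2$ they are met by $h^{{\rm RW},\ell}=h^\ell-\mathcal L_{\xi^\ell}g$ with

$$\xi^\ell_A=-\frac{D^B\tilde h^\ell_{AB}}{\Lambda-2},\qquad \xi^\ell_a=-\frac1\Lambda D^A\!\left[h^\ell_{aA}-r^2\partial_a(r^{-2}\xi^\ell_A)\right].\tag{5}$$

This follows from $(\mathcal L_\xi g)_{aA}=D_A\xi_a+r^2\partial_a(r^{-2}\xi_A)$ and $D^B\widetilde{(\mathcal L_{\xi^\ell}g)}_{AB}=-(\Lambda-2)\xi^\ell_A$. In practice $h^{{\rm RW},\ell}$ is found without (5), by differentiating the master functions [6].

For $\ell=0,1$ we allow any $\xi^\ell$ that is smooth up to the shell from each side. Zerilli's gauge, in which these modes are known in closed form [5], is of this kind, since it is reached by algebraic equations and radial integrations.

–*The modes on either side of the particle.* As in the Particle-without-Particle formulation used in [9], we treat the regions $\pm\Delta>0$ separately. The delta functions that $h^{\rm RW}$ carries on the shell are never used. We write $\langle\cdot\rangle$ for the mean of the two one-sided limits at $z$.

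Call a sequence $a_\ell$ *even* if it has an asymptotic expansion in even powers of $L$, with finitely many positive powers, that can be differentiated in $\tau$ and in any parameters. If $P(L)$ is the polynomial part of this expansion, define the finite part

$$\operatorname{fp}\sum_\ell a_\ell=\sum_{\ell=0}^\infty\,[a_\ell-P(L)].\tag{6}$$

Since $\sum_{\ell<N}L^{2j}$ is an odd polynomial in $N$, this is also the constant term in the large-$N$ expansion of $\sum_{\ell<N}a_\ell$.

We first establish three facts about any field $T=H/\rho$ with $\rho$ as in (4) and $H$ smooth and supported near $\gamma$.

- (a) Near the shell, $T^\ell=\bar T^\ell+|\Delta|\hat T^\ell$, with $\bar T^\ell$ and $\hat T^\ell$ smooth.
- (b) For every $k$, the sequence $\langle\nabla^kT^\ell\rangle$ is even, is $O(L^k)$, and has zero finite part.
- (c) As $\ell\to\infty$, $\langle T^\ell\rangle\to 2H(z)\,\mathcal K(w)/(\pi r\sqrt U)$.

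Here and below, $\mathcal K(w)$ and $\mathcal E(w)$ are the complete elliptic integrals with parameter $w$. The even-power structure is familiar for scalar harmonics [18]. We need it for tensor harmonics and for all $k$.

To prove (a), consider $T_p=H\rho^{-p}$ with $\operatorname{Re}p<2$. On each sphere near the shell, the Morse lemma gives coordinates $y\in\mathbb R^2$ with $\rho^2=X^2+|y|^2$, where $X/\Delta$ is smooth and positive. The kernel of $\Pi_\ell$ is smooth. Integrating over the direction of $y$ therefore gives $T_p^\ell=\int_0^\infty W(v)(X^2+v)^{-p/2}dv$, where $W$ is smooth in $v=|y|^2$ and in the field point, and vanishes for large $v$. Extend $W$ smoothly to $v<0$. Then

$$T_p^\ell=\int_0^\infty W(v-X^2)\,v^{-p/2}dv-|X|^{2-p}\int_0^1W\big((v-1)X^2\big)\,v^{-p/2}dv .\tag{7}$$

Both integrals are smooth in the field point and holomorphic in $p$. Setting $p=1$ gives (a).

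Let $a_\ell(p)$ be the $k$th covariant derivative of the first integral at $z$. Then $a_\ell(1)=\langle\nabla^kT^\ell\rangle$. For $\operatorname{Re}p<-k$, the field $T_p$ is $C^k$ and the second term of (7) does not contribute, so $a_\ell(p)=(\nabla^kT_p)^\ell(z)$. We evaluate $a_\ell(p)$ in that range and continue it to $p=1$.

Put $z$ at the pole of its sphere and let $\eta=\sin^2(\theta/2)$. Take components along $\partial_t$, $\partial_r$ and a null dyad parallel transported along the meridians. For a component of spin weight $\pm s$, with $s\ge0$, the addition theorem for spin-weighted harmonics gives

$$a_\ell(p)=2L\int_0^1(1-\eta)^sP^{(0,2s)}_{\ell-s}(1-2\eta)\,\phi_p(\eta)\,d\eta\qquad(\ell\ge s),\tag{8}$$

and zero for $\ell<s$. Here $P^{(0,2s)}_n$ is a Jacobi polynomial, and $\phi_p$ is the azimuthal mean of the chosen component of $\nabla^kT_p$.

On this sphere $\rho^2=\theta^2Q(\theta,\varphi)$, with $Q$ smooth and positive. Also $\nabla^kT_p=Z_p\,\rho^{-p-2k}$, with $Z_p$ smooth and $O(\theta^k)$. Both $Q$ and $Z_p$ are invariant under $(\theta,\varphi)\to(-\theta,\varphi+\pi)$. The azimuthal mean of $Z_pQ^{-p/2-k}$ is thus even in $\theta$ and $O(\theta^k)$. If $k'$ is the largest even integer not exceeding $k$, Taylor's theorem gives

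$$\phi_p=(1-\eta)^s\Big[\sum_{j<n}c_j(p)\,\eta^{b_j-1}+\eta^{b_n-1}\psi_p(\eta)\Big],\qquad b_j=j+1-\frac{p+k'}2,\tag{9}$$

where $\psi_p$ is smooth on $[0,1]$, and $c_j$ and $\psi_p$ are entire in $p$.

For large $n$, the remainder in (9) is as differentiable as we wish and vanishes at $\eta=0$. Its modes therefore decay faster than any prescribed power of $L$ and sum to zero. This holds uniformly with derivatives in $\tau$ and in the parameters.

By Rodrigues' formula, the term $(1-\eta)^s\eta^{b-1}$ contributes to (8) the amount

$$I_\ell(b)=2L\,\frac{\Gamma(b)}{\Gamma(1-b)}\,\frac{\Gamma(L+s+\frac12)}{\Gamma(L-s+\frac12)}\,\frac{\Gamma(L-s-b+\frac12)}{\Gamma(L+s+b+\frac12)} .\tag{10}$$

These terms telescope:

$$\sum_{\ell=s}^{N-1}I_\ell(b)=\frac{\Gamma(b)}{\Gamma(2-b)}\,\frac{\Gamma(N+s+1)}{\Gamma(N-s)}\,\frac{\Gamma(N-s-b+1)}{\Gamma(N+s+b)} .\tag{11}$$

Indeed, the right side vanishes at $N=s$, and its first difference is (10) because

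$$(\ell+s+1)(\ell-s+1-b)-(\ell-s)(\ell+s+b)=2L(1-b).$$

The function $I_\ell(b)$ has poles only at non-positive integers $b$. The decomposition of $a_\ell(p)$ thus continues to $p=1$, where every $b_j$ is half an odd integer.

Now $\Gamma(x+\frac12+c)/\Gamma(x+\frac12-c)$ is asymptotic to $x^{2c}$ times a series in $x^{-2}$ with leading term one [19]. Hence (10) is $L^{k'-2j}$ times a series in $L^{-2}$. Likewise (11) contains only odd powers of $N$, and so has no constant term. This proves (b).

For $k=0$ we have $I_\ell(\frac12)\to2$, so $\langle T^\ell\rangle\to2c_0(1)=\lim_{\theta\to0}\theta\,\phi_1$. By (4), $Q(0,\varphi)=r^2+J^2\cos^2\varphi$. Averaging $Q^{-1/2}$ over $\varphi$ gives (c).

Our first result follows.

**(I)** *For every $k$, the sequence $\langle\nabla^kh^{{\rm RW},\ell}\rangle$ is even. There is a smooth vector field $\zeta$, the same for all $k$, such that on $\gamma$*

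$$\operatorname{fp}\sum_\ell\langle\nabla^kh^{{\rm RW},\ell}\rangle=\nabla^k\big(h^R-\mathcal L_\zeta g\big).\tag{12}$$

*On the worldline, $\zeta=\sum_\ell\langle\xi^\ell\rangle$, and the terms of this series are $O(L^{-2})$.*

To see this, note that the modes of the smooth field $h^R$ decay rapidly and sum to $h^R$, together with all derivatives. By (b), $\langle\nabla^kh^\ell\rangle$ is therefore even, with finite part $\nabla^kh^R$. Equation (5) applies $\ell$-independent differential operators to $h^\ell$ and divides by $L^2-\frac14$ and $L^2-\frac94$. These operations preserve evenness, so every $\langle\nabla^k\xi^\ell\rangle$ is even.

Use $t$, $\Delta$ and angles measured from the particle as coordinates. The finite parts of the transverse derivatives of $\xi^\ell$ are smooth functions of $t$. By Borel's lemma, they are the transverse derivatives on $\gamma$ of a smooth field $\zeta$. The finite part commutes with differentiation along $\gamma$, so

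$$\nabla^k\zeta=\operatorname{fp}\sum_\ell\langle\nabla^k\xi^\ell\rangle\quad\text{for all }k.$$

Taking the finite part of the derivatives of $h^\ell-\mathcal L_{\xi^\ell}g$ gives (12).

Finally, (b) shows that the averaged first derivatives of $h^\ell$ are $O(1)$ and its averaged third derivatives are $O(L^2)$. In (5) these are divided by quantities of order $L^2$ and $L^4$, respectively. Hence $\langle\xi^\ell\rangle=O(L^{-2})$, which completes the proof.

Off the shell, $\xi=\sum_\ell\xi^\ell$ is smooth, so we may choose $\zeta=\xi$ outside an arbitrarily thin neighbourhood of the shell. The solution $h-\mathcal L_\zeta g$ then equals $h^{\rm RW}$ outside that neighbourhood. It is also smoothly related to the Lorenz gauge, so the usual equation of motion holds for it [2,7]. Equation (12) gives its regular field.

–*Computing the GSF.* Let $F^{\ell\pm}$ be the one-sided limits of $F[h^{{\rm RW},\ell}]$ at the particle, and let $\langle F^\ell\rangle$ be their mean. They need neither an extension of $u$ off the worldline nor a projection onto scalar harmonics. Place the orbit in the equatorial plane, with $u_\varphi=J$.

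**(II)** *For any timelike geodesic, the GSF $F^{\rm RW}\equiv F[h^R-\mathcal L_\zeta g]=F[h^R]+m_*\mathcal J\zeta$ is*

$$F^{\rm RW}_\mu=\sum_{\ell=0}^{1}\big(\langle F^\ell_\mu\rangle-B_\mu\big)+\sum_{\ell=2}^\infty\big(F^{\ell\pm}_\mu\mp LA_\mu-B_\mu\big).\tag{13}$$

*The summand is the same for both signs, is even, and is $O(L^{-2})$. The parameters are*

$$A_\mu=-\frac{m_*^2E}{r^2fU}\,\partial_\mu\Delta,\tag{14}$$

$$B_t=m_*^2Eu^r\,\Upsilon,\qquad B_r=m_*^2\left[\frac{\mathcal E-2\mathcal K}{\pi r^2\sqrt U}-\frac{(u^r)^2}{f}\Upsilon\right],\qquad B_\varphi=\frac{m_*^2u^r\,[\mathcal K-(2U-1)\mathcal E]}{\pi J\sqrt U},\tag{15}$$

*with $B_\theta=0$ and $\Upsilon=[\mathcal K+2(U-1)\mathcal E]/(\pi r^2U^{3/2})$. For $J=0$, $B_\varphi=0$.*

We begin the proof with the mean. On each side, (3) gives

$$F^{\ell\pm}=F[h^\ell]^\pm+m_*\mathcal J\xi^{\ell\pm}.\tag{16}$$

The mean of the last term is $O(L^{-2})$, by (I). By (b), the mean of the first term is $B+O(L^{-2})$, where $B=\lim_\ell\langle F[h^{S,\ell}]\rangle$. Equation (12) with $k=1$ then yields

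$$F^{\rm RW}=\sum_{\ell=0}^\infty\big(\langle F^\ell\rangle-B\big).\tag{17}$$

It remains to find the jump and the value of $B$.

For the jump, insert (a) into (1) and match the coefficients of $\delta(\Delta)$. Since $\nabla^\mu\Delta\nabla_\mu\Delta=f^2U/E^2$, on the shell

$$\hat h^\ell_{\mu\nu}=-\frac{4\pi m_*E}{r^2fU}\,\Pi_\ell\big[(g_{\mu\nu}+2u_\mu u_\nu)\,\delta^2(\theta-\theta_p)\big].\tag{18}$$

For $\ell\ge2$, (8) shows that the projection evaluated at $z$ equals $(L/2\pi)(g_{\mu\nu}+2u_\mu u_\nu)$. Since $u^\mu\partial_\mu\Delta=0$, the two limits of $F_\mu[h^\ell]$ differ from their mean by

$$\pm\tfrac12m_*\,\hat h^\ell_{\alpha\beta}u^\alpha u^\beta\,\partial_\mu\Delta=\pm LA_\mu .$$

The gauge term in (16) adds no jump. In (5), a discontinuity can arise only when $\partial_a$ acts on $|\Delta|$. It is then proportional to $D^AD^B$ of the trace-free part of $\hat h^\ell_{AB}$. By (18), the value of this scalar at $z$ is a linear function of the trace-free part of $u_Au_B$, and this function is invariant under rotations about the axis through $z$. The only such function is zero.

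Thus $\xi^{\ell+}=\xi^{\ell-}$ all along $\gamma$, although $\xi^\ell$ is in general discontinuous elsewhere on the shell. It follows that $F^{\ell\pm}=\langle F^\ell\rangle\pm LA$ for $\ell\ge2$, which turns (17) into (13).

To find $B$ we use the symmetry of the kernel, as is done in Hamiltonian treatments of the conservative GSF [20]. Let $\gamma_\epsilon$ be timelike curves that vary $\gamma$ on a short segment, with $\delta z=\partial_\epsilon z$ at $\epsilon=0$. Define

$$S_\ell(\epsilon,\epsilon')=\frac{m_*}2\int_{\gamma_\epsilon}h^{S,\ell}_{\mu\nu}[\gamma_{\epsilon'}]\,u^\mu u^\nu d\tau .\tag{19}$$

To keep this finite, we switch off both curves with the same smooth weight far from the varied segment. The kernel is symmetric and commutes with the self-adjoint projector $\Pi_\ell$, so $S_\ell(\epsilon,\epsilon')=S_\ell(\epsilon',\epsilon)$.

By (a), $S_\ell=\bar S_\ell+|\epsilon-\epsilon'|\,c(\epsilon,\epsilon')$, where $\bar S_\ell$ is smooth and comes from $\bar h^{S,\ell}$, and $c$ is continuous. Comparing $S_\ell(\epsilon,0)$ with $S_\ell(0,\epsilon)$ to first order gives $\partial_\epsilon\bar S_\ell=\partial_{\epsilon'}\bar S_\ell$ at the origin.

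The force (2) is the variational derivative of $\frac12m_*\int q_{\mu\nu}u^\mu u^\nu d\tau$ about a geodesic. Therefore, at $\epsilon=0$,

$$\int\langle F_\mu[h^{S,\ell}]\rangle\,\delta z^\mu d\tau=\partial_\epsilon\bar S_\ell=\frac12\frac{d}{d\epsilon}S_\ell(\epsilon,\epsilon).$$

Now let $\ell\to\infty$. The limit (c) can be differentiated in $\epsilon$, and $H_{\mu\nu}u^\mu u^\nu=2m_*$ on the curve. We obtain

$$\int B_\mu\,\delta z^\mu d\tau=m_*^2\;\delta\!\int\beta\,d\tau,\qquad \beta(r,J)=\frac{\mathcal K(w)}{\pi\sqrt{r^2+J^2}} .\tag{20}$$

Reflection symmetry gives $B_\theta=0$. In the plane, the Lagrangian in (20) is $\nu\beta(r,r^2\dot\varphi/\nu)$, where a dot is the derivative in an arbitrary parameter and $\nu=\dot\tau$. With $\kappa=\beta-J\partial_J\beta$, the momenta conjugate to $t,r,\varphi$ are $-\kappa u_t$, $-\kappa u_r$ and $r^2\partial_J\beta-\kappa J$. On a geodesic, the Euler–Lagrange expressions are

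$$\frac{B_t}{m_*^2}=-Eu^r\partial_r\kappa,\qquad \frac{B_r}{m_*^2}=\partial_r\beta+\frac{2J}r\partial_J\beta+\frac{(u^r)^2}f\partial_r\kappa,\qquad \frac{B_\varphi}{m_*^2}=u^r\partial_r\big(J\kappa-r^2\partial_J\beta\big).$$

The derivative formulas for the elliptic integrals give

$$\partial_r\beta=-\frac{\mathcal E}{\pi r^2\sqrt U},\qquad J\partial_J\beta=\frac{\mathcal E-\mathcal K}{\pi r\sqrt U},\qquad\partial_r\kappa=-\Upsilon .$$

Substitution yields (15) and completes the proof of (II).

As a check, $u^\mu A_\mu=u^\mu B_\mu=0$. After raising the index, (14) and (15) coincide with Eqs. (2.12) and (2.13) of Barack and Sago [4], which were obtained differently, for scalar harmonics in the Lorenz gauge. At $J=0$ they reduce to the radial-infall values of [8].

Any force orthogonal to $u$ can be written as $F[h^R]+m_*\mathcal J\zeta$ for some $\zeta$, so it matters which $\zeta$ we have found. Its $\ell\ge2$ part is the convergent sum of (5). This depends only on $h$ and its first derivatives on the sphere through the particle, and involves no time integration. It is therefore preserved by every isometry that preserves $\gamma$ and $h$. In particular, for a bound orbit whose field shares the orbital periodicity, it is periodic and causes no secular drift. The modes $\ell=0,1$ fix the frame, including the normalization of time, which must be matched as usual when gauges are compared [21].

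–*Slowly rotating black holes.* The RW gauge also applies to Kerr expanded in the spin $a$, and decoupled vacuum master equations are known through $O(a^2)$ [22]. Let $g(a)$ be the Kerr metric in Boyer–Lindquist coordinates. We keep $\nabla$, $\Pi_\ell$ and the RW conditions of Schwarzschild. Assume that the geodesic and $h^R$ depend smoothly on $a$.

**(III)** *At every order in $a$, the sequences $\langle\nabla^kh^{{\rm RW},\ell}\rangle$ are even, and (12) holds with $\mathcal L_\zeta g$ replaced by $\mathcal L_\zeta g(a)$.*

The singular field still has the form $H/\rho$, so (a) and (b) apply with $a$ as a parameter. Let $g_n$ be the Taylor polynomial of $g(a)$ of degree $n$. It contains finitely many harmonics. Write (5) as $\xi=\Xi[h]$, with the low modes treated as before. Starting from $\xi=0$, iterate

$$\xi\mapsto\Xi\big[h-\mathcal L_\xi(g_n-g)\big]$$

$n+1$ times. The result imposes the RW conditions on $h-\mathcal L_\xi g(a)$ up to $O(a^{n+1})$.

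The only new operation is multiplication by a smooth tensor $Y$ whose harmonics have degree at most some $j_0$. We must show that it preserves evenness and commutes with the finite part.

Suppose that all $\langle\nabla^kT^\ell\rangle$ are even. The product $Y\otimes T^\ell$ has degrees $\ell+j$ with $|j|\le j_0$. For $\ell\ge j_0$, its component of degree $\ell+j$ is extracted by

$$\prod_{|i|\le j_0,\ i\ne j}\frac{\mathsf C+\frac14-(L+i)^2}{(L+j)^2-(L+i)^2},\tag{21}$$

where $\mathsf C$ is the Casimir operator of the rotations, a differential operator independent of $\ell$. Put $e_j(L)=\langle\Pi_{\ell+j}(Y\otimes T^\ell)\rangle$. Expression (21) is invariant under $(L,j)\to(-L,-j)$, so $e_{-j}(L)=e_j(-L)$ as asymptotic series. Hence $\langle(Y\otimes T)^\ell\rangle=\sum_je_j(L-j)$ is even. Moreover,

$$\sum_{\ell<N}\Big[\langle(Y\otimes T)^\ell\rangle-Y\otimes\langle T^\ell\rangle\Big]=\sum_{j=1}^{j_0}\sum_{i=0}^{j-1}\Big[e_{-j}(N+i+\tfrac12)-e_j(N-i-\tfrac12)\Big].\tag{22}$$

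The expansion of the right side is odd in $N$, so it has no constant term. The finite part therefore commutes with multiplication by $Y$. Derivatives of $Y\otimes T$ are covered by the Leibniz rule.

It follows that each iterate has even $\langle\nabla^k\xi^\ell\rangle$. We define $\zeta$ from their finite parts by Borel's lemma, as before. The finite part of the modes of $\mathcal L_\xi g_n$ is then $\mathcal L_\zeta g_n$ on $\gamma$, with all derivatives. This proves (III). Applying the Kerr version of (2) to the resulting field gives the GSF through order $a^n$.

–*Discussion and conclusions.* In Schwarzschild, the GSF on any geodesic requires only the two master equations, the closed-form low modes and (13). This covers eccentric, scattering and plunging orbits. The four gauge equations of [9] are unnecessary, as is the transformation of the singular field in [13]. We also avoid the step in [9] that sets the Lorenz-gauge trace to zero on both sides of the shell. That step conflicts with (18), whose trace is nonzero.

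Result (I) justifies subtracting the large-$\ell$ polynomial in RW-gauge calculations of the redshift, spin precession, tidal fields and higher derivatives of the curvature. Apart from the estimate $\langle\xi^\ell\rangle=O(L^{-2})$, its proof used only that $\xi^\ell$ is obtained from $h^\ell$ by differential operators with coefficients rational in $\Lambda$. Equation (12) therefore holds in all such gauges, including the easy gauge of [13].

The results have limits. The force differs from the Lorenz-gauge force by $m_*\mathcal J\zeta$. We obtain the regular field and its derivatives on the worldline, whereas a second-order source needs a well-behaved field throughout spacetime. In Kerr we do not give the subtraction terms in closed form, and we make no claim that the spin expansion converges.
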